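\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cB{\mathcal{B}}
\newcommand{\lt}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{[\![#1]\!]}
\newcommand{\wt}{\widetilde}
\newcommand{\ua}{\underline{a}}
\newcommand{\bi}{\mathbf{i}}

\title{The Cantor--Bendixson rank of the Markov spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moreira proved that the derived set of the Lagrange spectrum $L$ is perfect, and asked whether the same is true for the Markov spectrum $M$. We show that the Cantor--Bendixson rank of $M$ is exactly $\omega$: the derived sets $M\supset M'\supset M''\supset\cdots$ are all distinct, and their intersection is perfect. In particular $L$ and $M$ are not homeomorphic.

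Our points of high rank accumulate at $3.00071\dots$. In the same region we find infinitely many isolated points of $L$ that are limits of points of $M\setminus L$. This gives negative answers to two questions of Erazo, Jeffreys and Moreira.
\end{abstract}

\maketitle

\section{Introduction}

The Lagrange and Markov spectra come from the same sums of continued fractions, they agree at both ends, and their truncations have the same Hausdorff dimension. In this paper we measure how different they are as topological spaces, by counting how many times isolated points must be removed before a perfect set is reached.

The Lagrange spectrum $L$ is the set of finite values of
\[
\limsup_{q\to\infty}\ \max_{p\in\Z}\frac{1}{q|q\alpha-p|},\qquad \alpha\in\R\setminus\Q .
\]
The Markov spectrum $M$ is the set of finite values of $1/\inf_{\Z^2\setminus\{0\}}|Q|$, where $Q$ is a real indefinite binary quadratic form of discriminant $1$. Both sets are closed, and $L\subset M$. By the work of Markov \cite{Ma} they coincide below $3$, where they form a sequence converging to $3$. By the work of Hall \cite{Ha47} and Freiman \cite{Fr75} both contain the ray $[4.5278\dots,\infty)$. Freiman \cite{Fr68} discovered that $L\ne M$.

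Moreira \cite{Mo18} proved that $\dim_H(L\cap(-\infty,t))=\dim_H(M\cap(-\infty,t))$ for all $t$. He also proved that the set $L'$ of accumulation points of $L$ is perfect, and asked whether $M''=M'$. Erazo, Jeffreys and Moreira \cite{EJM} showed that $M'$ and $M''$ agree on thirteen explicit intervals, the lowest of which starts at $3.05082$. More recently, Erazo, Matheus and Moreira \cite{EMM} showed that the boundaries of both spectra have positive dimension in several regions above $4$, and discussed which local topological types the derived sets may have.

\subsection{The derived sets of $M$}

Write $M^{(0)}=M$ and $M^{(r+1)}=(M^{(r)})'$.

\begin{theorem}\label{thm:rank}
The Cantor--Bendixson rank of $M$ is $\omega$. More precisely:
\begin{enumerate}
\item for every $r\ge1$ there is a point $x_r\in M^{(r)}\setminus M^{(r+1)}$. These points lie in $M\setminus L$ and converge to an explicit number $t_\infty=3.00071\dots$;
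\item the set $\bigcap_{r}M^{(r)}$ is perfect.
\end{enumerate}
\end{theorem}

The case $r=1$ answers Moreira's question in the negative. Since $L''=L'$, we also get the following.

\begin{corollary}
The Lagrange and Markov spectra are not homeomorphic.
\end{corollary}

We use Perron's description of the spectra. For a bi-infinite sequence $\ua=(a_n)_{n\in\Z}$ of positive integers, put
\[
\lambda_n(\ua)=[a_n;a_{n+1},\dots]+[0;a_{n-1},a_{n-2},\dots],\qquad m(\ua)=\sup_n\lambda_n(\ua).
\]
Then $M$ is the set of finite values of $m(\ua)$, and $L$ is the set of finite values of $\limsup_{n\to\infty}\lambda_n(\ua)$. We need three known facts.
\begin{itemize}
\item Every $t\in M$ equals $\lambda_0(\ua)=m(\ua)$ for some $\ua$ \cite[Chapter 1]{CF}.
\item $L$ is the closure of the set of Markov values of periodic sequences \cite[Chapter 3]{CF}.
\item $L''=L'$ \cite[Theorem 3]{Mo18}.
\end{itemize}
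An overline denotes periodic repetition, an asterisk marks a position, and $U^T$ is the word or sequence $U$ read backwards.

\subsection{Isolated points of $L$ and the gaps next to them}

The regions of $M\setminus L$ surveyed in \cite{EJM} all have the same shape. Each is a closed subset of a gap of $L$, made of a Cantor set and a discrete set. This led to two questions \cite[Section 1.6]{EJM}. Is the intersection of $M$ with every maximal gap of $L$ closed in $\R$? Is $M'\cap L=L'$? Both answers are negative.

\begin{theorem}\label{thm:isolated}
There are isolated points $s_1<s_2<\cdots$ of $L$, converging to $t_\infty$, each of which is the limit of an increasing sequence in $M\setminus L$. Thus $s_k\in(M'\cap L)\setminus L'$, and the maximal gap of $L$ with right endpoint $s_k$ meets $M$ in a set that is not closed.
\end{theorem}

\subsection{The mechanism}

The known constructions in $M\setminus L$ go back to Freiman \cite{Fr68} and Flahive \cite{Fl77}, and were developed in \cite{MM19,MM20,LMMV}. They rest on two properties of a word $w$ of odd length. \emph{Self-replication} says that, below a certain height, a sequence containing enough of $\overline w$ must continue as $\overline w$ forever. \emph{Local uniqueness} says that every Markov value in a small interval comes from such a sequence. We follow this scheme. The use of long runs close to the value $3$ is taken from \cite{ELMMV}. The idea of comparing the scales of the gaps of two Cantor sets near a point of their sum is taken from \cite{JMM,EMM}.

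The new ingredient is a word $w$ for which the cheapest way of leaving $\overline w$, through a second word $v$, leads back to $w$. This produces a counter. Below the height $t_\infty$, a sequence containing $ww\,v^iw$ must continue as
\[
ww\,v^i\ ww\,v^{i_1}\ ww\,v^{i_2}\cdots,\qquad i\ge i_1\ge i_2\ge\dots\ge0 .
\]
These continuations form a countable compact set with a point of rank $i$.

Our examples contain no invariant set of positive entropy that is cut off from the rest. They therefore do not decide whether the local dimension of $L$ is monotone on $L'$, which is another question from \cite{Mo18}.

\subsection{Organization of the paper}
Section \ref{sec:general} proves Theorem \ref{thm:rank}(2). Section \ref{sec:language} describes the sequences with Markov value below $3.00075$ and contains the numerical data. Sections \ref{sec:replication} and \ref{sec:uniqueness} prove self-replication and local uniqueness. Section \ref{sec:points} proves Theorem \ref{thm:rank}(1), and Section \ref{sec:isolated} proves Theorem \ref{thm:isolated}.

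\section{A general bound for the rank of countable portions of $M$}\label{sec:general}

The set of condensation points of $M$ is perfect and is contained in every $M^{(r)}$. So Theorem \ref{thm:rank}(2) follows from the next statement.

\begin{proposition}
If $t\in M$ has a neighborhood in which $M$ is countable, then $t\notin M^{(r)}$ for some $r$.
\end{proposition}

\begin{proof}
Since $L'$ is perfect, it misses that neighborhood. Hence we can choose $t_-<t<t_+$ outside $M$ such that $M\cap[t_-,t_+]$ is countable and $L\cap[t_-,t_+]\subset\{t\}$.

Let $X=\{\ua:m(\ua)\le t_+\}$. If all sufficiently long blocks of a sequence occur in $X$, its Markov value is at most slightly larger than $t_+$. As $M$ is closed and $t_+\notin M$, the sequence then lies in $X$. So $X$ is a subshift of finite type, and we identify it with the bi-infinite paths in a directed graph with $N$ vertices. By a component we mean a strongly connected component containing an edge. We call it \emph{thick} if it is not a single cycle. The maximum $m(Z)$ of $\lambda_0$ on a component $Z$ is the Lagrange value of a path with dense forward orbit in $Z$. So either $m(Z)<t_-$ or $m(Z)=t$.

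\emph{Step 1: if $Z$ is thick then $m(Z)<t_-$.} Suppose $m(Z)=t$. Choose a loop $V$ in $Z$ such that every sequence containing $V$ has Markov value greater than $t_-$. Choose a loop $W$ at the same vertex with $\overline W\ne\overline V$ as one-sided sequences. We may take both of even length, and we identify them with their continued fraction matrices in $SL_2(\Z)$. The periodic sequences $\overline V$ and $\overline{V^nW}$ have Markov values in $L\cap[t_-,t_+]$, so all these values equal $t$.

The Markov value of a periodic sequence whose even period has trace $T$ is $\sqrt{T^2-4}$ divided by an integer. Therefore the leading eigenvalues $\Lambda$ of $V$ and $\epsilon_n$ of $V^nW$ are units of the real quadratic field $\Q(t)$. Let $\alpha>0$ and $\beta$ be the diagonal entries of $W$ in an eigenbasis of $V$. Then
\[
\epsilon_n+\epsilon_n^{-1}=\alpha\Lambda^n+\beta\Lambda^{-n}.
\]
The units $\epsilon_n\Lambda^{-n}$ converge to $\alpha$, so they equal $\alpha$ for large $n$. This gives $\alpha\beta=1=\det W$. Thus $W$ shares an eigenvector with $V$, and by Galois conjugation it shares both. So $\overline W=\overline V$, a contradiction.

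\emph{Step 2.} Let $\lambda_0(\ua)=m(\ua)=s\in(t_-,t_+)\setminus\{t\}$. The two ends of $\ua$ stay in components $Z_-$ and $Z_+$. We claim that no thick component can be reached from $Z_+$, and that $Z_-$ cannot be reached from a thick component. The two claims are symmetric, and we prove the first.

If $m(Z_-)=t$, then $Z_-$ is a cycle and $t<s$. So in all cases $\limsup_{i\to-\infty}\lambda_i(\ua)<s$. Suppose a thick component $Z$ can be reached from $Z_+$. Follow $\ua$ up to a large positive time, move to $Z$, follow a long fixed path in $Z$, and end with an arbitrary path in $Z$. For the resulting sequences, $\lambda_0$ is as close to $s$ as we wish. By Step 1, their Markov values are then attained in a fixed finite set of positions, which we may assume to precede the arbitrary tail. At each of these positions $\lambda_i$ is an injective function of the tail. There are uncountably many tails, so $M\cap[t_-,t_+]$ is uncountable, a contradiction.

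\emph{Step 3.} By Step 2, each sequence close to $\ua$ starts in a cycle and ends in a cycle. If it differs from $\ua$, then it either ends in a cycle that comes strictly after $Z_+$ or starts in a cycle that comes strictly before $Z_-$. The same holds near each of these sequences. Chains of cycles have length at most $N$, so induction gives $\ua\notin X^{(2N)}$.

Let $J\subset(t_-,t_+)\setminus\{t\}$ be a compact interval. The set $K=\{\ua:\lambda_0(\ua)=m(\ua)\in J\}$ is compact, and we have shown that $K^{(2N)}=\varnothing$. For a continuous map on a compact space, the $r$-th derived set of the image is contained in the image of the $r$-th derived set. As $\lambda_0(K)=M\cap J$, it follows that $M^{(2N)}\cap(t_-,t_+)\subset\{t\}$. Hence $t\notin M^{(2N+1)}$.
\end{proof}

\section{Markov values below $3.00075$}\label{sec:language}

We identify a one-sided sequence $z=z_0z_1\dots$ with the number $[z_0;z_1,\dots]$. Prefixing a word preserves the order if the word has even length, and reverses it otherwise. We call the word \emph{even} or \emph{odd} accordingly. A \emph{run} is a maximal block of equal digits, possibly infinite, and $1^a$ denotes $a$ consecutive ones.

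\subsection{Admissible sequences}

A bi-infinite sequence of ones and twos is \emph{admissible} if it has the following properties.
\begin{enumerate}
\item No run of ones has length $1$, $3$ or $5$, and no run of twos has length $1$ or $3$.
\item Of two adjacent runs, at least one has length $2$.
\item Two runs of ones separated by $22$ never have lengths $\{4,7\}$, or $\{2,a\}$ with $a\ge6$.
\item Two runs of twos separated by $11$ never have lengths $\{2,b\}$ with $b\ge5$.
\end{enumerate}
A \emph{marker} is the starred position in an occurrence of $2\,1^4\,22^*\,1^9\,2$.

\begin{lemma}\label{lem:language}
We have $m(\ua)<3.00075$ if and only if $\ua$ is admissible. In that case $\lambda_n(\ua)\ge3.00071$ at the markers of $\ua$ and of $\ua^T$, and $\lambda_n(\ua)<3.000709$ at all other positions.
\end{lemma}

\begin{proof}
A digit larger than $2$, or one of the words $121$ and $212$, forces $m(\ua)>3.06$. So assume that all runs have length at least $2$. Then $\lambda_n<3$ unless, up to transposition, the sequence around position $n$ is $P^T22^*11F$. Put $f(z)=[0;2,z]$. The classical identity $[0;1,1,z]=1-f(z)$ gives
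\[
e:=\lambda_n-3=f(P)-f(F).
\]
A tail beginning with $11$ lies in $[1.585,1.708]$, and a tail beginning with $22$ lies in $[2.380,2.421]$. This gives the following ranges for $f(z)$, according to the first run of $z$.
\[
\begin{array}{ll|ll|ll}
1^1&[.3693,.3699]&1^5&[.381697,.381710]&2^1&[.4189,.4202]\\
1^2&[.38657,.38677]&1^6&[.38206,.38207]&2^2&[.41319,.41340]\\
1^3&[.38012,.38021]&1^7&[.381926,.381929]&2^3&[.41435,.41439]\\
1^4&[.382639,.382668]&1^{\ge8}&[.381960,.381982]&2^{\ge4}&[.41418,.41422]
\end{array}
\]
Write the runs around the position as $1^{a'}2^b\,|\,1^a2^{b'}$. The first run of $P$ is $2^{b-2}$, or $1^{a'}$ if $b=2$. The first run of $F$ is $1^{a-2}$, or $2^{b'}$ if $a=2$. If $a,b\ge3$ then $e>0.02$, and if $a=b=2$ then $e<0$.

Let $a=2<b$. If $b=3$ then $e>0.004$. Once that length is excluded, $e>0.00077$ when $b\ge5$ and $b'=2$, and $e<0.0003$ otherwise.

Let $b=2<a$. If $a=3$ then $e>0.01$. Once that length is excluded, $a=5$ gives $e>0.001$. With both excluded, $e>0.003$ when $a'=2$ and $a\ge6$, and $e>0.0009$ when $(a',a)=(4,7)$. Finally $0.00071\le e\le0.000742$ when $(a',a)=(4,9)$, and $e\le0.000708$ in the remaining cases.
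\end{proof}

From now on all sequences are admissible. Around a marker we write $\ua=P^T22^*\xi$, and call $P$ the \emph{past} and $\xi$ the \emph{future}. The value of the marker is
\[
\Phi(P,\xi)=[2;2,P]+1/\xi ,
\]
which increases with $P$ and decreases with $\xi$.

\subsection{The words}

Define the \emph{letters} $\lt a=1^a22$, and the odd word
\[
B=1^4\,22\,11\,2^4\,11\,2^5\,11\,2^4\,11\,22\,1^4\,22 .
\]
Put $p=\lt9\lt7\lt6$ and
\begin{gather*}
A=p\lt{19}\lt7\lt6B,\qquad C=p\lt{19}B,\qquad D=p\lt{21}B,\\
w=ACD,\qquad v=DAw .
\end{gather*}
The words $A$ and $w$ are odd, while $p$, $C$, $D$ and $v$ are even. Concatenations of $A$, $C$ and $D$ are admissible. Their markers are the last digits of these words, and their transposes have no markers.

When we say that a concatenation $U$ of letters and copies of $B$ occurs in a sequence, we mean that it is preceded by $22$. Let $\wt U$ be the concatenation of the same pieces in the opposite order. For example $\wt D=B\lt{21}\lt6\lt7\lt9$. We have $(22U)^T=22\wt U$. So if $U$ ends at a marker, the past of that marker begins with $\wt U$.

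\subsection{Depths}

Let $\varphi=(1+\sqrt5)/2$, $q=\varphi^{-2}$ and $\chi=-\log q=0.9624237\dots$. We use the increasing coordinate
\[
\sigma(z)=\frac{z-\varphi}{z+\varphi^{-1}},\qquad\text{which satisfies}\qquad \sigma(1z)=-q\,\sigma(z).
\]
For a word $U=u_1\dots u_n$ put
\[
N_U=\begin{pmatrix}1&\varphi^{-1}\end{pmatrix}\prod_{i=1}^n\begin{pmatrix}u_i&1\\1&0\end{pmatrix}\begin{pmatrix}\varphi\\1\end{pmatrix},\qquad c_U=q\,\sigma(U^T\overline1).
\]
The difference formula for M\"obius maps reads
\begin{equation}\label{eq:mobius}
|\sigma(Uz)-\sigma(Uz')|=\frac5{N_U^2}\cdot\frac{|\sigma(z)-\sigma(z')|}{(1+c_U\sigma(z))(1+c_U\sigma(z'))}.
\end{equation}
One finds $N_{\lt a}=3\varphi^{a+3}$ and $N_B=8.0558\cdot10^{10}$, so that $\log(N_B^2/5)=48.6150$. Define
\[
\|\lt a\|=\log(N_{\lt a}^2/5)=a\chi+3.475058,\qquad \|B\|=48.616,
\]
and extend $\|\cdot\|$ additively. If $U$ is a letter or $B$, then $0<c_U<0.098$. The denominator in the last fraction of \eqref{eq:mobius} is then $1.0011$ when $z$ and $z'$ begin with $B$, and we have included this factor in $\|B\|$. It is within $0.00016$ of $1$ when they begin with a letter $\lt a$, $a\ge6$. We have
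\[
\|A\|=121.437,\quad\|C\|=101.976,\quad\|D\|=103.900,\quad\|w\|=327.313 .
\]
For $v$ we make an exception and let $e^{-\|v\|}$ be the exact derivative of $z\mapsto vz$ at $\overline v$. Thus $\|v\|=552.65\dots$. The word $\wt v$ has the same multiplier, since it is a cyclic permutation of $v^T$.

A \emph{change} of the future or of the past of a marker is a replacement of $\xi$ or of $P$ that keeps the position a marker. It is \emph{raising} or \emph{lowering} according to its effect on $\Phi$. We say that a quantity has \emph{depth} $\delta$ if its absolute value is $\sqrt5\,q\,e^{-\delta}$. The depth of a change is the depth of its effect on $\Phi$. A direct computation gives
\begin{align*}
\frac1{\xi'}-\frac1\xi&=\sqrt5\,q\,\frac{\sigma(\xi)-\sigma(\xi')}{(1+q\sigma(\xi))(1+q\sigma(\xi'))},\\
[2;2,P]-[2;2,P']&=\sqrt5\,q^3\frac{\sigma(P)-\sigma(P')}{(1+q^3\sigma(P))(1+q^3\sigma(P'))}.
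\end{align*}
So, within $0.0007$, a change of the future has depth $-\log|\sigma(\xi)-\sigma(\xi')|$, and a change of the past has depth $2\chi-\log|\sigma(P)-\sigma(P')|$.

\subsection{Tables}\label{sec:tables}

For a word $U$, let $S^\pm(U)$ be the set of numbers $-\log|\sigma(z)-\sigma(z')|$, where $z$ begins with $U$, $z'$ does not, and $\pm(z'-z)>0$. Both sequences must be admissible after the piece that precedes $U$. This piece is $B$ for $U=A,C,D$, and it is $\lt9$ for $U=\wt A,\wt C,\wt D$. By \eqref{eq:mobius}, up to small errors,
\begin{equation}\label{eq:recursion}
S^\pm(UV)=S^\pm(U)\cup\bigl(\|U\|+S^{\pm\epsilon}(V)\bigr),
\end{equation}
where $\epsilon=1$ if $U$ is even and $\epsilon=-1$ if $U$ is odd. It is therefore enough to treat the letters and $B$.

\emph{Letters.} Let $z$ begin with $\lt a$, $a\ge6$, and let the first run of $z'$ be $1^{a'}$, with $a'\ne a$. Then $z'>z$ if and only if $(-q)^{a'}>(-q)^a$. Thus first runs are ordered by their lengths as
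\begin{equation}\label{eq:order}
7<9<11<\dots<\infty<\dots<8<6<4<2 .
\end{equation}
Since $\sigma(22\overline1)=2q/3$, formula \eqref{eq:mobius} gives, for $a'\ge4$,
\begin{equation}\label{eq:letter}
-\log|\sigma(z)-\sigma(z')|\approx\chi\min(a,a')+1.367889-\log\bigl|1-(-q)^{|a-a'|}\bigr| .
\end{equation}
The error is less than $0.001$ if $a'\ge6$ and less than $0.006$ if $a'=4$. The value $a'=2$ can only occur after $B$, and it contributes a number in $[3.25,3.33]$. The value $a'=4$ cannot occur after $\lt7$, and $a'=7$ cannot occur after $B$. To three decimals, the values of \eqref{eq:letter} with $a'>a$ lie in $\cl{a\chi+1.367889}$, where
\[
\cl x=x+\bigl(\{-0.324\}\cup[-0.055,0.022]\cup\{0.158\}\bigr).
\]

\emph{The word $B$.} Suppose $B$ follows a letter $\lt a$ with $a\ge6$. The next table lists all admissible ways of leaving $B$. The numbers come from \eqref{eq:mobius} applied to the common prefix.
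\[
\begin{array}{l|l|l}
\text{run of }B&\text{replaced by}&-\log|\sigma(z)-\sigma(z')|\\ \hline
\text{first }1^4&1^7;\ 1^{\ge8};\ 1^6&5.159;\ [5.205,5.235];\ 5.370\\
\text{first }11&1^4,\ 1^6,\ 1^{\ge8}&[10.59,10.75]\\
\text{first }2^4&2^2&[14.14,14.29]\\
2^5&2^2;\ 2^4;\ 2^{\ge6}&[23.04,23.19];\ 26.55;\ [28.31,28.51]\\
\text{second }2^4&2^{\ge5}&[37.24,37.44]\\
\text{second }22&2^{\ge4}&[42.66,42.70]\\
\text{second }1^4&11&[44.70,44.75]
\end{array}
\]
Each of these replacements makes the sequence smaller. So $S^+(B)=\varnothing$ and $S^-(B)\subset\cB$, where $\cB$ is the union of the last column. The same holds for the copy of $B$ at the beginning of a past, because the marker fixes its first run.

\emph{The words $A$, $C$, $D$ and their reversals.} Put
\begin{align*}
G&=\{[3.25,3.33],\,5.21,\,7.09,\,8.74,\,\cl{10.030},\,36.82,\,38.74,\,40.67,\,42.59,\,44.52\},\\
H&=\cB\cup[51.86,51.95],
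\end{align*}
where a list stands for the union of its entries. Formulas \eqref{eq:recursion} and \eqref{eq:letter} give the following inclusions, with the entries rounded.
\begin{align*}
S^-(A)\subset{}&\{17.30,18.96,\cl{20.242},\cl{29.491},39.70,41.63,43.55,45.48,47.42,49.49,\\
&\quad58.52,60.18,\cl{61.464},\cl{70.714}\}\cup(72.821+\cB),\\
S^+(A)\subset{}&G\cup\{46.43,48.31,49.97,\cl{51.252}\},\\
S^+(C)\subset{}&G\cup\{46.43,48.31,49.97,\cl{51.252}\}\cup(53.360+\cB),\\
S^+(D)\subset{}&G\cup\{46.44,48.36,50.24,51.89,\cl{53.177}\}\cup(55.284+\cB),\\[3pt]
S^-(\wt A)\subset{}&H\cup\{53.99,63.03,64.68,\cl{65.970},76.18,78.11,80.03,81.96,83.90,\\
&\quad85.96,95.21,104.25,105.91,\cl{107.193},117.56\},\\
S^-(\wt C)\subset{}&H\cup\{53.83,55.76,57.68,59.61,61.53,63.45,65.33,66.98,\cl{68.270},\\
&\quad\cl{77.520},96.93,98.58,\cl{99.868}\},\\
S^-(\wt D)\subset{}&H\cup\{53.83,55.76,57.68,59.61,61.53,63.46,65.37,67.25,68.91,\\
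&\quad\cl{70.195},\cl{79.444},98.85,100.51,\cl{101.793}\},\\[3pt]
S^+(\wt A)\subset{}&\{\cl{55.758},75.22,77.14,79.07,80.99,82.91,84.79,86.45,\cl{87.732},\\
&\quad\cl{96.981},116.39,118.04,\cl{119.330}\},\\
S^+(\wt C)\subset{}&\{58.65,60.57,62.50,64.44,66.50,75.75,84.79,86.45,\cl{87.732},98.10\},\\
S^+(\wt D)\subset{}&\{58.65,60.57,62.50,64.42,66.37,68.43,77.68,86.71,88.37,\\
&\quad\cl{89.656},100.03\}.
\end{align*}

\emph{Accuracy.} In Section \ref{sec:uniqueness} the common prefixes have the form $wv^jV$ or $\wt w\wt v^jV$, where $V$ is a prefix of one more period, or they are shorter. The $j$ full periods contribute the exact amount $j\|v\|$. The rest contains at most $38$ letters and eight copies of $B$. Adding up the errors above, every depth computed from these formulas, before rounding, is correct within $0.015$. Elsewhere an accuracy of $0.1$ is enough.

\section{Self-replication near $3.0007$}\label{sec:replication}

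For a sequence $z$ and a word $U$, write $z\preceq U$ if $z$ begins with $U$ or is smaller than every sequence beginning with $U$. Define $z\succeq U$ in the same way. Since $S^+(B)=\varnothing$, the order \eqref{eq:order} gives
\begin{equation}\label{eq:ends}
\begin{aligned}
&z\text{ begins with }p\lt{19}&&\Longrightarrow\quad z\succeq C\text{ and }z\preceq A,\\
&z\text{ begins with }p\lt{21}&&\Longrightarrow\quad z\succeq D .
\end{aligned}
\end{equation}
No admissible sequence lies between those beginning with $p\lt{19}$ and those beginning with $p\lt{21}$. We will use the following orders and depths repeatedly:
\begin{equation}\label{eq:basic}
\begin{aligned}
&\text{futures: }C\ldots<A\ldots<D\ldots,&& C\leftrightarrow A:\ 58.52,&& p\lt{19}\leftrightarrow p\lt{21}:\ 51.41,\\
&\text{pasts: }\wt A\ldots<\wt D\ldots<\wt C\ldots,&& \wt A\leftrightarrow\wt D:\ 57.68,&& \wt D\leftrightarrow\wt C:\ 70.35 .
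\end{aligned}
\end{equation}

Put $P_\infty=\wt w\,\overline{\wt v}$, $\xi_\infty=w\,\overline v$ and $\xi_k=w\,v^k\,\overline w$ for $k\ge1$. Define
\[
t_0=\Phi(\overline{\wt w},\overline w),\qquad t_k=\Phi(P_\infty,\xi_k),\qquad t_\infty=\Phi(P_\infty,\xi_\infty)=3.00071\dots
\]
By \eqref{eq:basic}, the difference $t_\infty-t_0$ is positive of depth $\|w\|+51.41=378.7$. The difference $t_\infty-t_k$ is positive of depth $\|w\|+k\|v\|+51.41$. Let $I_k$ be the open interval centered at $t_k$ whose radius has depth $\|w\|+k\|v\|+100$. Then
\[
t_0<I_1<I_2<\dots<t_\infty .
\]

\begin{lemma}\label{lem:extremal}
Let $m(\ua)\le t_\infty$, and let $\xi$ be a tail of $\ua$.
\begin{enumerate}
\item If $\xi$ begins with $p\lt{19}$, then $\xi\preceq w$.
\item If $\xi$ follows $D$, then either $\xi$ begins with $p\lt{19}$ or $\xi\succeq v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compare markers with the marker $(\overline{\wt w},\overline w)$, whose past begins with $\wt D\wt C$ and whose future begins with $AC$. No marker of $\ua$ exceeds $t_0$ by an amount of depth less than $378$. If a tail $\xi$ follows $B$ and $\xi\preceq p\lt{19}$, then it begins with $\lt9$ by \eqref{eq:order}, so it is the future of a marker. If it does not begin with $p\lt{19}$, the change from $\overline w$ to $\xi$ is raising of depth at most $49.6$.

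Suppose $\xi$ follows $A$ or $D$. The change of the past has depth at least $57$, so it cannot compensate for such a change of the future. Thus $\xi\succeq p\lt{19}$, and so $\xi\succeq C$ by \eqref{eq:ends}.

Suppose $\xi$ follows $C$. The change of the past is raising of depth $70.35$. If $\xi\preceq p\lt{19}$, then $\xi\preceq A$, so the change of the future is raising or has depth greater than $120$. This is impossible, and hence $\xi\succeq D$.

Since $A$ and $AC$ are odd, these two facts and \eqref{eq:ends} prove (1).

Suppose $\xi$ follows $DD$. The change of the past is lowering of depth $\|D\|+70.35=174.25$. If $\xi$ is smaller than the sequences beginning with $A$, the change of the future is raising of depth less than $118$, which is impossible. If $\xi=A\xi'$ and $\xi'$ is larger than the sequences beginning with $p\lt{19}$, the change is raising of depth at most $\|A\|+51.5<173$, which is also impossible. By (1), we conclude that $\xi\succeq Aw$.

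Finally, suppose $\xi$ follows $D$ and does not begin with $p\lt{19}$. Then $\xi\succeq D$. If $\xi=D\xi'$, the preceding paragraph gives $\xi'\succeq Aw$. So $\xi\succeq DAw=v$.
\end{proof}

Put $u_i=ww\,v^i$ for $i\ge0$.

\begin{proposition}[Self-replication]\label{prop:replication}
Let $m(\ua)<t_\infty$ and $i\ge1$. Suppose that a tail $\xi$ of $\ua$ follows $Dw\,v^i$ and begins with $p\lt{19}$. Then
\[
\xi=u_{i_1}u_{i_2}u_{i_3}\cdots\qquad\text{with}\quad i\ge i_1\ge i_2\ge\dots\ge0 .
\]
\end{proposition}

\begin{proof}
Consider a marker $(P,\xi)$ of $\ua$ whose future begins with $p\lt{19}$. Suppose that it is preceded either by (a) the word $v$, or by (b) the word $Dw\,v^nw$ with $n\ge0$. Recall that $\wt v=\wt w\wt A\wt D$ and that $\wt w$ begins with $\wt D$.

In case (a), $P$ begins with $\wt w\wt A$, while $P_\infty$ begins with $\wt w\wt D$. In case (b), $P$ begins with $\wt w\wt v^n\wt w\wt D$, while $P_\infty$ begins with $\wt w\wt v^n\wt w\wt A$. By \eqref{eq:basic}, the change from $P_\infty$ to $P$ is raising in both cases. Its depth is
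\[
\text{(a)}\ \ \|w\|+57.68,\qquad\qquad\text{(b)}\ \ 2\|w\|+n\|v\|+57.68 .
\]
Since $\Phi(P,\xi)<t_\infty$, the change from $\xi_\infty$ to $\xi$ must be lowering, with smaller depth. In particular $\xi>\xi_\infty$. By Lemma \ref{lem:extremal}(1), $\xi=w\xi'$ with $\xi'<\overline v$. Write $\xi'=v^j\xi''$ with $j$ maximal. Both $w$ and $v$ end with $D$, so Lemma \ref{lem:extremal}(2) shows that $\xi''$ begins with $p\lt{19}$. The change of the future therefore has depth $\|w\|+j\|v\|+51.41$. As $\|v\|>\|w\|+7$, we get $j=0$ in case (a) and $j\le n$ in case (b).

Now take $\xi$ as in the statement. Case (a) gives $\xi=w\xi'$ with $\xi'$ beginning with $p\lt{19}$. Case (b), applied to $\xi'$, gives $\xi=u_{i_1}\xi''$ with $i_1\le i$ and $\xi''$ beginning with $p\lt{19}$. If $i_1\ge1$, then $\xi''$ satisfies the hypothesis with $i_1$ in place of $i$, and we repeat. If $i_1=0$, case (b) with $n=0$ applies at every later step, and $\xi''=\overline w$.
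\end{proof}

We also need the converse, namely that these continuations have small Markov value. In a concatenation of the words $w$ and $v$, call a marker \emph{critical} if it immediately precedes two consecutive terms $w,v$.

\begin{lemma}\label{lem:values}
Consider a bi-infinite concatenation of $w$ and $v$, or an infinite concatenation that starts with $v$ and follows $D$. All its non-critical markers have values below $I_1$. A marker that is preceded by $wv^jw$ and followed by $wv^jw$, with $j\ge1$, has value in $I_j$.
\end{lemma}

\begin{proof}
We compare again with $(\overline{\wt w},\overline w)$, using \eqref{eq:basic}. There are four kinds of non-critical markers.
\begin{itemize}
\item The future begins with $D$. It lowers at depth $51.41$, while the change of the past has depth at least $70$.
\item The marker follows $A$. The past lowers at depth $57.68$. The future begins with $A$ or $C$, so its change has depth at least $58.5$.
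\item The marker lies between the first two words of $v=DAACD$. The past begins with $\wt D\wt D$ and lowers at depth $174.25$. The future begins with $AA$ and raises at depth $\|A\|+58.52>179$.
\item The marker precedes two terms $w,w$. It is preceded by $Aw$ or $Dw$, so the change of the past has depth greater than $384$. The change of the future has depth greater than $600$.
\end{itemize}
In each case the value is less than $t_0$, or exceeds it by an amount of depth greater than $383$. So it lies below $I_1$.

For the last assertion, note that $\wt w\wt v^j\wt w$ is a prefix of $P_\infty$ and that $wv^jw$ is a prefix of $\xi_j$. Both changes from $(P_\infty,\xi_j)$ therefore have depth greater than $2\|w\|+j\|v\|$.
\end{proof}

\section{Local uniqueness near $3.0007$}\label{sec:uniqueness}

We now show that a change of the future cannot be cancelled by a change of the past.

\begin{lemma}\label{lem:separation}
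Let $j\ge0$.
\begin{enumerate}
\item The depth of a raising change of $\xi_\infty$ and the depth of a lowering change of $P_\infty$ always differ by more than $0.005$.
\item No lowering change of $P_\infty$ has depth in $\|w\|+j\|v\|+[0,60]$.
\item Every raising change of $P_\infty$ has depth greater than $60$.
\item No change of $P_\infty$ has depth within $1$ of $\|w\|+j\|v\|+51.41$ or of $3\|w\|+j\|v\|+51.41$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:recursion}, the depths of the raising changes of $\xi_\infty$ lie in the union $\mathcal X$ of the sets in the left column below. The depths of the lowering changes of $P_\infty$ lie in the union $\mathcal Y$ of the sets in the right column. The last five rows are to be repeated with period $\|v\|$.
\[
\begin{array}{r@{\,+\,}l|r@{\,+\,}l}
0&S^-(A)&1.925&S^-(\wt D)\\
121.437&S^+(C)&105.825&S^-(\wt C)\\
223.413&S^+(D)&207.801&S^-(\wt A)\\ \hline
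327.313&S^+(D)&329.238&S^+(\wt D)\\
431.214&S^+(A)&433.139&S^+(\wt C)\\
552.651&S^-(A)&535.114&S^+(\wt A)\\
674.088&S^+(C)&656.551&S^-(\wt A)\\
776.064&S^+(D)&777.989&S^+(\wt D)
\end{array}
\]
The raising changes of $P_\infty$ are described by the right column with the signs of the superscripts reversed.

Insert the lists of Section \ref{sec:tables} and sort. Up to the period, $\mathcal X$ and $\mathcal Y$ come within $0.1$ of each other only at the following places. We give the nearest points to three decimals, using \eqref{eq:letter}.
\[
\begin{array}{l|l||l|l}
\mathcal X&\mathcal Y&\mathcal X&\mathcal Y\\ \hline
61.486,\ 61.622&61.533&614.137,\ 614.273&614.184\\
70.736,\ 70.872&70.834&623.041&623.003\\
172.711,\ 172.847&172.809&722.399&722.468\\
273.649&273.717&732.682,\ 732.818&732.734\\
283.932,\ 284.067&283.983&836.583,\ 836.718&836.634\\
387.832,\ 387.968&387.884&&
\end{array}
\]
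All these distances exceed $0.037$, and each depth is correct within $0.015$. This proves (1).

The set $1.925+S^+(\wt D)$ starts at $60.57$. The points of $\mathcal Y$ that precede $\|w\|+j\|v\|+60.57$ are at most $\|w\|+j\|v\|-1.9$. This gives (2) and (3).

Modulo $\|v\|$, the two numbers in (4) are $329.238+49.49$ and $433.139+47.56$. All six sets $S^\pm(\wt A)$, $S^\pm(\wt C)$, $S^\pm(\wt D)$ avoid the interval $(44.8,51.8)$. This proves (4).
\end{proof}

\begin{proposition}[Local uniqueness]\label{prop:uniqueness}
Let $k\ge1$ and $\lambda_0(\ua)=m(\ua)\in I_k$. Up to transposition, position $0$ is a marker $(P,\xi)$ such that $P$ begins with $\wt D$ and
\[
\xi=w\,v^k\,u_{i_1}u_{i_2}\cdots,\qquad k\ge i_1\ge i_2\ge\dots\ge0 .
\]
Moreover, $t_k$ has a neighborhood $J_k\subset I_k$ such that $\xi=\xi_k$ whenever $m(\ua)\in J_k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:language} we may assume that position $0$ is a marker $(P,\xi)$. Suppose that $\xi$ does not begin with $wv^kp\lt{19}$. Then the change from $\xi_k$ to $\xi$ has depth $\delta<\|w\|+k\|v\|+52$. Since $\Phi(P,\xi)\in I_k$, the change from $P_\infty$ to $P$ has the opposite effect, and its depth is within $10^{-10}$ of $\delta$.

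Suppose the change of the future is raising. If $\xi$ leaves $\xi_k$ inside $wv^k$, which is also a prefix of $\xi_\infty$, then $\delta$ lies in $\mathcal X$ up to the error allowed for in Lemma \ref{lem:separation}(1). This is a contradiction. Otherwise $\delta\in\|w\|+k\|v\|+[3,52]$, which contradicts Lemma \ref{lem:separation}(2).

Suppose the change of the future is lowering, so that $\xi>\xi_k$. If $\xi$ does not begin with $p\lt{19}$, then $\delta<52$, which contradicts Lemma \ref{lem:separation}(3). Otherwise Lemma \ref{lem:extremal}(1) gives $\xi=w\xi'$ with $\xi'<v^k\overline w$. By Lemma \ref{lem:extremal}(2), $\xi'$ begins with $v^jp\lt{19}$ for some $j\le k$, and $j<k$ by our assumption. Then $\delta$ is $\|w\|+j\|v\|+51.41$, which contradicts Lemma \ref{lem:separation}(4).

So $\xi$ begins with $wv^kp\lt{19}$. The change from $P_\infty$ to $P$ is then trivial or has depth greater than $800$, so $P$ begins with $\wt D$. Proposition \ref{prop:replication} now gives the stated form of $\xi$.

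Suppose that $m(\ua)=t_k$. If $i_1\ge1$, the change from $\xi_k$ to $\xi$ has depth $3\|w\|+k\|v\|+51.41$, and it cannot be cancelled, by Lemma \ref{lem:separation}(4). Hence $i_1=0$, and $(P,\xi)=(P_\infty,\xi_k)$. The condition $\lambda_0=m$ is closed. So by compactness, if $m(\ua)$ is close enough to $t_k$, then $\xi$ begins with $wv^kwww$. This forces $i_1=0$, that is, $\xi=\xi_k$.
\end{proof}

\begin{corollary}\label{cor:L}
Let $s_k=m(\overline{u_k})$. Then $L\cap I_k=\{s_k\}$ for every $k\ge1$, and $s_k\notin J_k$.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:language} and \ref{lem:values}, $s_i\in I_i$ for $i\ge1$, and $m(\overline{u_0})$ lies below $I_1$. By Proposition \ref{prop:uniqueness}, a periodic sequence with Markov value in $I_k$ ends, up to transposition, with some $\overline{u_i}$. Being periodic, it equals $\overline{u_i}$, and so $i=k$. Since $L$ is the closure of the periodic values and $I_k$ is open, $L\cap I_k=\{s_k\}$. Finally, no tail of $\overline{u_k}$ or of its transpose equals $\xi_k$, so $s_k\notin J_k$.
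\end{proof}

\section{Points of arbitrary finite rank}\label{sec:points}

\begin{proof}[Proof of Theorem \ref{thm:rank}(1)]
Fix $r\ge1$ and put $k=r+1$. Let $E_r$ be the compact space of sequences $\bi=(i_1,i_2,\dots)$ with $r\ge i_1\ge i_2\ge\dots\ge0$. Each of them is eventually constant. If $\bi$ has eventual value $j$, then all other sequences close to $\bi$ have smaller eventual value. If $j\ge1$, then $\bi$ is a limit of sequences with eventual value $j-1$. So $E_r^{(j)}$ consists of the sequences with eventual value at least $j$. In particular $\mathbf r=(r,r,\dots)$ lies in $E_r^{(r)}\setminus E_r^{(r+1)}$.

For $n>k$ and $\bi\in E_r$, put
\[
P(\bi)=\wt w\,\wt v^{\,n}\,\wt D\;D\,v^k\,u_{i_1}u_{i_2}\cdots,\qquad \ua(\bi)=P(\bi)^T\,22^*\,\xi_k .
\]
This sequence is admissible. At the junction $\wt DD$ we read $\lt9\lt9$, which creates no marker. The markers of $\ua(\bi)$ are those of its tail $D\,v^n\,u_k\,\overline w$. By Lemma \ref{lem:values}, the starred one has value in $I_k$ and the others have values below $I_1$. The markers of $\ua(\bi)^T$ are those of its tail $D\,v^k\,u_{i_1}u_{i_2}\cdots$. As $v$ ends with $w$ and $k>i_1\ge i_2\ge\cdots$, the same lemma shows that their values lie below $I_1$ or in $I_1\cup\dots\cup I_r$. By Lemma \ref{lem:language},
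\[
h(\bi):=m(\ua(\bi))=\Phi(P(\bi),\xi_k).
\]
So $h$ is a continuous injective map from $E_r$ to $M$. Fix $n$ so large that $h(E_r)$ lies in the interior of $J_k$, and put $x_r=h(\mathbf r)$.

We claim that $M$ coincides with $h(E_r)$ near $x_r$. Let $t\in M$ be close to $x_r$. By Proposition \ref{prop:uniqueness}, $t=\Phi(P,\xi_k)=m(\ua)$ for some $\ua=P^T22^*\xi_k$. The function $\Phi(\cdot,\xi_k)$ is a homeomorphism onto its image, so $P$ is close to $P(\mathbf r)$. In particular $P$ begins with
\[
\wt w\,\wt v^{\,n}\,\wt D\;D\,v^k\,ww\,v^r\,p\lt{19}.
\]
We apply Proposition \ref{prop:replication} to $\ua^T$, whose Markov value is $t<t_\infty$. It gives $P=P(\bi)$ for some $\bi\in E_r$, which proves the claim.

It follows that $x_r\in M^{(r)}\setminus M^{(r+1)}$. By Corollary \ref{cor:L}, $x_r\notin L$. Since $x_r\in I_{r+1}$, we have $x_r\to t_\infty$.
\end{proof}

\section{Isolated points of $L$ lying in $M'$}\label{sec:isolated}

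\begin{proof}[Proof of Theorem \ref{thm:isolated}]
By Corollary \ref{cor:L}, the points $s_k\in I_k$ are isolated in $L$, and they increase to $t_\infty$. Fix $k$ and consider the bi-infinite sequences
\[
\underline b_n=\overline v\;u_k^{\,n}\;\overline w,\qquad n\ge1 .
\]
The sequence $\underline b_n$ has $n$ critical markers, one in each copy of $u_k$. By Lemma \ref{lem:values} their values lie in $I_k$, and all other markers have values below $I_1$. We compare each critical marker with the critical marker of $\overline{u_k}$, whose value is $s_k$.

The two futures share an odd prefix of the form $wv^ku_k^{\,j}ww$. After it, $\underline b_n$ continues with $A$ and $\overline{u_k}$ continues with $D$. By \eqref{eq:basic}, the future in $\underline b_n$ is the larger one.

The two pasts share an even prefix of the form $\wt w(\wt v^k\wt w\wt w)^j\wt v^k\wt w$. After it, the past in $\underline b_n$ continues with $\wt A$ and the past in $\overline{u_k}$ continues with $\wt D$. By \eqref{eq:basic}, the past in $\underline b_n$ is the smaller one.

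Both changes are lowering, so $m(\underline b_n)<s_k$. On the other hand, the value of the middle critical marker of $\underline b_n$ tends to $s_k$ as $n\to\infty$. Hence $m(\underline b_n)\to s_k$ from below. These numbers lie in $I_k\setminus\{s_k\}$, so they belong to $M\setminus L$, and an increasing subsequence has the required property.
\end{proof}

\end{document}
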